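# Stability Thresholds of the Stretched Loop Vortex Filament for the Localized Induction Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the rotating vortex loop of Konno and Kakuhata with stretch factor $A$ is spectrally stable exactly for $A_*\le A\le1$. The threshold $A_*\in(0.43,0.5)$ is determined by a Sturm–Liouville problem. For all other $A>0$ the loop is nonlinearly unstable.

*Key words:* localized induction equation; stretch; vortex filament; stability

*Mathematics Subject Classification:* 35Q51; 37K45; 76B47

## 1 Introduction

The localized induction equation (LIE) for a thin vortex filament $\mathbf X(s,t)=(X,Y,Z)$ is

$$\mathbf X_t=\mathbf X_s\times\mathbf X_{ss}.\tag{1}$$

When the local stretch $l_s=|\mathbf X_s|$ equals $1$, it agrees with the equation of Arms and Hama [1],

$$\mathbf X_t=\frac{\mathbf X_s\times\mathbf X_{ss}}{|\mathbf X_s|^3}.\tag{2}$$

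Konno and Kakuhata [2] compared the two equations numerically for $l_s\not\equiv1$; see also [3, 4]. They saw that the stretched region does not move. One of their examples is the loop

$$X=-A\sin4t\,\operatorname{sech}2s,\qquad Y=A\cos4t\,\operatorname{sech}2s,\qquad Z=s-\tanh2s,\tag{3}$$

which solves (1) for every $A>0$. In their computation, made for $A=0.5$ and $t\le12$, this loop rotates steadily.

For $l_s\equiv1$, stability can be studied through the Hasimoto transformation [5]. Calini, Keith and Lafortune [6] treated the linear stability of closed filaments in this way. Aiki and Higaki [7] recently found the sharp nonlinear stability threshold for circular arcs. These results assume that there is no stretch. With stretch, (1) corresponds to an inhomogeneous Heisenberg chain [8], and we know of no stability theorem for (3) with $A\ne1$.

In this paper we decide the spectral stability of (3) for every $A$. There is a unique $A_*>0$ for which the problem

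$$\frac{d}{d\tau}\Big(\big[1-4(1-A_*^2)\tau^2(1-\tau^2)\big]\frac{dw}{d\tau}\Big)=\frac{2\tau^2-1}{(1-\tau^2)^2}\,w,\qquad w'(0)=w(1)=0,\tag{4}$$

has a solution positive on $[0,1)$. It satisfies $0.43<A_*<0.5$, and the loop behaves as follows.

| Stretch factor | Spectrum off the imaginary axis | Loop |
|---|---|---|
| $0<A<A_*$ | one complex quartet | nonlinearly unstable |
| $A_*\le A\le1$ | none | spectrally stable |
| $A>1$ | one real pair | nonlinearly unstable |

For $A_*<A<1$, perturbations of size $\delta$ stay of that size for times of order $1/\delta$. Mirror-symmetric perturbations stay small for all time, for every $A$.

We use Pontryagin's theorem [9] in the manner of Chugunova and Pelinovsky [10], and Grenier's method [11] for nonlinear instability. An eigenvalue count alone cannot distinguish a neutral mode of negative energy from a complex quartet. Lemmas 1–4 make this distinction, and they are the new part of the argument.

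Section 2 sets up the spectral method, Section 3 applies it to the initial value problem, and Section 4 concludes.

## 2 Spectral method

Put $x=2s$, $T=4t$ and

$$\sigma=\operatorname{sech}x,\quad \tau=\tanh x,\quad v=2\sigma\tau,\quad z=2\tau^2-1,\quad g^2=z^2+A^2v^2=1-(1-A^2)v^2 .$$

A prime denotes $d/dx$ unless stated otherwise. The operator $L=-\partial_x^2+1-6\sigma^2$ has the simple eigenvalues $-3$ and $0$, with eigenfunctions $\sigma^2$ and $v$. The rest of its spectrum is $[1,\infty)$. We also use the identities $Lz=1$ and $\sigma''=z\sigma$.

Let $R_\phi$ be the rotation by $\phi$ about $\mathbf e_3$, and write $\mathbf X_s=R_{T-\pi/2}\mathbf W$. Then (1) gives

$$\mathbf W_T=\mathbf W\times(\mathbf W''+\mathbf e_3)=-\mathbf W\times(L\mathbf W-\mathbf e_3).\tag{5}$$

The loop becomes $\mathbf W_0=(Av,0,z)$, with $|\mathbf W_0|=g$ and $L\mathbf W_0=\mathbf e_3$. For $\mathbf W=\mathbf W_0+\mathbf U$ we obtain

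$$\mathbf U_T=\mathcal A\mathbf U-\mathbf U\times L\mathbf U,\qquad \mathcal A\mathbf U=-\mathbf W_0\times L\mathbf U.\tag{6}$$

Decompose

$$\mathbf U=c\,\mathbf W_0+p\,(z,0,-Av)+b\,\mathbf e_2 .\tag{7}$$

The component $c$ changes the stretch and is constant in time under the linear flow. For $c=0$ the linear flow is

$$p_T=Lb,\qquad b_T=-Mp,\qquad M=zLz+A^2vLv=-\partial_xg^2\partial_x+z,\tag{8}$$

where $z$ and $v$ act by multiplication. We call the loop *spectrally stable* if the spectrum of (8) on $L^2\times L^2$ is purely imaginary.

For $\operatorname{Re}\lambda\ne0$, the eigenvalue equation of (8) has the same hyperbolic constant-coefficient limit at both ends. The corresponding operator is therefore Fredholm of index zero [12, Ch. 3]. So all spectrum off the imaginary axis consists of eigenvalues.

The system (8) preserves parity. On odd functions $L\ge0$, and

$$\langle p,Mp\rangle=\langle zp,Lzp\rangle+A^2\|vp'\|_{L^2}^2>0\qquad(p\ne0\text{ odd}).\tag{9}$$

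An eigenfunction satisfies $\operatorname{Re}\lambda\,(\langle p,Mp\rangle+\langle b,Lb\rangle)=0$, so odd eigenfunctions have $\operatorname{Re}\lambda=0$.

On even functions $L$ is invertible, and the eigenvalue problem becomes

$$Mp=\zeta L^{-1}p,\qquad \zeta=-\lambda^2.\tag{10}$$

Instability thus means that (10) has an eigenvalue $\zeta\notin[0,\infty)$.

In the rest of this section, $p\in H^1$ is even and $\int$ means $\int_0^\infty dx$. Define

$$K(p)=\int pL^{-1}p,\qquad Q_\zeta(p)=\int(g^2p'^2+zp^2)-\zeta K(p).$$

For complex $p$ we use the Hermitian extensions. The form $K$ does not depend on $A$, and it is positive definite on a subspace of codimension one.

To each $p$ we associate

$$m(x)=-\cosh x\int_x^\infty\sigma p'\,dy .$$

This is the unique solution of $m'-\tau m=p'$ in $H^1(0,\infty)$.

**Lemma 1.** *We have $K(p)=\int z(p^2-m^2)$. Consequently*

$$Q_\zeta(p)=q_A(m)+(1-\zeta)K(p),\qquad q_A(m)=\int\big[g^2(m'-\tau m)^2+zm^2\big].\tag{11}$$

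*Proof.* Let $h=p-m$, so that $h'=-\tau m$. Let $J\in H^1(0,\infty)$ solve $J'+\tau J=zm$ with $J(0)=0$. The function $\beta=zh+\tau J$ has $\beta'=z'h-zJ$, so $\beta'(0)=0$. Since $z'=4\tau\sigma^2$,

$$L\beta=(Lz)h+(z'\tau+z^2)m+\big(z'-z\tau+(1-6\sigma^2)\tau\big)J=h+m=p .$$

Hence $\beta=L^{-1}p$. From $\tau p=\tau h-h'$ we get $\int\tau pJ=\int h(J'+\tau J)=\int zhm$. Therefore $K(p)=\int zh(p+m)$. ∎

For $p=\sigma$ we have $m=\sigma/2$. For general $p$, integration by parts gives $\int z\sigma p=\int\sigma\tau p'=\int(z-\tau^2)\sigma m$. It follows that

$$K(p,\sigma)=-\frac12\int\sigma m,\qquad K(\sigma)=-\frac14,\qquad Q_\zeta(\sigma)=\frac8{35}(A^2-1)+\frac\zeta4 .\tag{12}$$

In terms of $w=\sigma m$ and the variable $\tau$,

$$q_A=\int_0^1\Big[g^2w_\tau^2+\frac{z\,w^2}{(1-\tau^2)^2}\Big]d\tau .\tag{13}$$

**Lemma 2.** *Let $A>0$ and $\zeta\le1$. Then $Q_\zeta$ is positive definite on the hyperplane $\int\sigma m=0$. In particular, if $\zeta\le1$ is an eigenvalue of (10), then $Q_\zeta\ge0$.*

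*Proof.* By (12), the hyperplane is the $K$-orthogonal complement of a vector on which $K$ is negative. So $K\ge0$ on it. Since $q_A=q_0+A^2\int v^2p'^2$, it suffices to prove $q_0\ge0$ on the hyperplane.

We split $q_0=q_{\rm in}+q_{\rm out}$ at the zero of $z$, which is $\tau_0=1/\sqrt2$, or $x_0=\log(1+\sqrt2)$.

On the outer part,

$$\int_{x_0}^\infty z(\tau m-m')m\,dx=\int_{x_0}^\infty\big(z\tau+\tfrac12z'\big)m^2dx=\int_{x_0}^\infty\tau m^2dx\ge\tau_0\int_{x_0}^\infty m^2dx .$$

Put $E^2=\frac12\int_{x_0}^\infty m^2dx$. The Cauchy–Schwarz inequality and $z\ge0$ give $q_{\rm out}\ge E^2$.

On the inner part, $u=w-w(0)$ satisfies

$$\int_0^{\tau_0}(z^2u_\tau^2-2u^2)\,d\tau=\int_0^{\tau_0}\Big(zu_\tau+\frac u\tau\Big)^2d\tau\ge0 .$$

Let $\bar w$ be the mean of $w$ over $0<\tau<\tau_0$, and put $D^2=\int_0^{\tau_0}(w-\bar w)^2d\tau$. Then $D^2\le\int_0^{\tau_0}u^2d\tau$. Because $z/(1-\tau^2)^2\ge-1$,

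$$q_{\rm in}\ge2D^2-(D^2+\tau_0\bar w^2)=D^2-\tau_0\bar w^2 .$$

The constraint $\int\sigma m=0$ reads

$$-x_0\bar w=\int_0^{\tau_0}(w-\bar w)\Big(\frac1{1-\tau^2}-\frac32\Big)d\tau+\int_{x_0}^\infty\sigma m\,dx .$$

The factor in large parentheses has modulus at most $1/2$, and $\int_{x_0}^\infty\sigma^2dx=1-\tau_0$. Hence

$$x_0^2\bar w^2\le\big(\tfrac14\tau_0+2(1-\tau_0)\big)(D^2+E^2).$$

The constant on the right is less than $0.77$, while $x_0^2>0.77$. Thus $\bar w^2\le D^2+E^2$, and $q_0\ge(1-\tau_0)(D^2+E^2)\ge0$.

Finally, an eigenfunction together with a negative direction of $Q_\zeta$ would span a plane on which $Q_\zeta\le0$. Such a plane meets the hyperplane nontrivially, which is impossible. ∎

**Lemma 3.** *There is a unique $A_*>0$ such that $q_{A_*}\ge0$ and $q_{A_*}(m_*)=0$ for some $m_*\ne0$. It is characterized by (4), and $0.43<A_*<0.5$. For $A=A_*$, the number $\zeta=1$ is an eigenvalue of (10), with an eigenfunction $p_*$ associated with $m_*$.*

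*Proof.* The form $q_A$ belongs to a Sturm–Liouville operator on $L^2(0,\infty)$ with the Neumann condition and essential spectrum $[2,\infty)$. The bottom $e(A)$ of its spectrum is continuous and nondecreasing in $A$. Where $e(A)<2$, it is an eigenvalue and increases strictly. We show that $e(0.43)<0<e(0.5)$.

Put $y=\tau^2$. For $w=(1-y)^3(1+4y)$ the integrand in (13) is a polynomial, and

$$q_A=\frac{128}{45045}\Big(503-\frac{199776}{323}(1-A^2)\Big).$$

This is negative at $A=0.43$.

For $A=1/2$ we have $g^2=1-3y+3y^2$. Let $r=\tau\,(1-\frac35y+2y^3)/(1-y)$. Then

$$\frac z{(1-y)^2}+r_\tau-\frac{r^2}{g^2}=\frac{yP(y)}{25g^2(1-y)^2},$$

where

$$\begin{aligned}P&=5-45y+386y^2-1355y^3+1860y^4-750y^5-100y^6\\&=(1-y)\big[5(1-2y)^4+y^2(226-874y+871y^2)+25y^3(1-2y)^2+y^5\big]+y^6 .\end{aligned}$$

Since $437^2<226\cdot871$, we have $P>0$ on $[0,1]$. For $m$ of bounded support, integration by parts gives

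$$q_{1/2}(m)=\int_0^1\Big(gw_\tau+\frac{rw}g\Big)^2d\tau+\int\frac{yP}{25g^2}\,m^2 .$$

By density, the last integral is a lower bound for $q_{1/2}$ on all of $H^1$. Hence $e(0.5)>0$.

So $e$ has a unique zero $A_*$. Its ground state $m_*$ is positive and decays exponentially, and $w=\sigma m_*$ solves (4). Conversely, a positive solution of (4) gives a positive eigenfunction with eigenvalue zero, which must be the ground state.

Put $p_*=-\int_x^\infty(m_*'-\tau m_*)\,dy$. By (11), $p_*$ lies in the kernel of $Q_1$ for $A=A_*$. ∎

The next lemma treats the continuous spectrum. Sign arguments were used for a similar purpose by Perelman [13] for the nonlinear Schrödinger equation.

**Lemma 4.** *A real eigenfunction of (10) with $\zeta\ge1$ has no zeros and satisfies $K(p)<0$. If $A\le1$, there is no eigenvalue $\zeta>1$.*

*Proof.* With $B=-L^{-1}p$, equation (10) becomes

$$(g^2p')'=zp+\zeta B,\qquad B''=(1-6\sigma^2)B+p .\tag{14}$$

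The coefficients converge exponentially as $x\to\infty$. So there is a fundamental system asymptotic to that of the limiting equations [14, Ch. 3]. The limiting exponents are $\pm(1\pm\sqrt\zeta)^{1/2}$, and only $-\kappa=-(1+\sqrt\zeta)^{1/2}$ gives a square integrable solution. After normalization, $p\sim e^{-\kappa x}$ and $B\sim\zeta^{-1/2}e^{-\kappa x}$, with $\kappa>1$.

Let $(x_1,\infty)$, with $x_1\ge0$, be the largest interval of this form on which $p>0$. On it, $(vB'-v'B)'=vp>0$. Hence $vB'-v'B<0$, so $B/v$ decreases to zero and $B>0$. If $p(x_1)=0$, then (14) gives

$$\int_{x_1}^\infty(g^2p'^2+zp^2)\,dx=-\zeta\int_{x_1}^\infty Bp\,dx<0 .$$

This contradicts (9) for the odd extension of $p\,\mathbf 1_{x>x_1}$. Therefore $p>0$ on $[0,\infty)$, $B>0$ on $(0,\infty)$, and $K(p)=-\int pB<0$.

Now let $\zeta>1$ and $A\le1$. Integrating (10) and using $Lz=1$, we find $\int zp=\zeta\int L^{-1}p=\zeta\int zp$. So $\int zp=0$.

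Since $z$ changes sign only once, $F(x)=\int_x^\infty zp\,dy$ is positive for $x>0$. By (14), $-g^2p'=F+\zeta\int_x^\infty B\,dy>F$. As $g\le1$, this gives $p'+F<0$. Then

$$\big[\sigma(\tau p-F)\big]'=\sigma\tau\,(p'+F)<0\qquad(x>0).$$

But $\sigma(\tau p-F)$ vanishes at $0$ and at $\infty$, a contradiction. ∎

We call an eigenvalue of (10) *exceptional* if it has an eigenfunction with $K(p)\le0$. Since $Q_0(p)=\zeta K(p)$, every nonreal eigenvalue has $K(p)=0$ and is exceptional.

**Lemma 5.** *For each $A>0$ there is exactly one exceptional eigenvalue, up to complex conjugation.*

*Proof.* Eigenfunctions for $\zeta$ and $\tilde\zeta\notin\{\zeta,\bar\zeta\}$ are independent and $K$-orthogonal. The form $K$ cannot be nonpositive on a plane, so uniqueness follows.

For $A=1$, take $\zeta=0$ and $p=\sigma$.

For $A\ne1$, the operator $M$ is invertible on even functions. Indeed, its essential spectrum is $[1,\infty)$. For $A<1$ a kernel is excluded by Lemma 2 and (12). For $A>1$,

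$$Q_0(p)=\int\big[(p'+\tau p)^2+(A^2-1)v^2p'^2\big]>0\qquad(p\ne0).\tag{15}$$

We use the following case of Pontryagin's theorem [9]. Let a Hermitian form on a complex Hilbert space be given by a bounded invertible operator whose negative spectral subspace is one-dimensional. Then every bounded operator that is symmetric for this form has an eigenvector on which the form is nonpositive.

Apply this to the form $\langle b,Lb\rangle$ on even $H^1$ functions and to the injective operator $L^{-1}M^{-1}$. If $b$ is the resulting eigenvector and $1/\zeta$ its eigenvalue, then $p=Lb$ solves (10) and $K(p)\le0$. ∎

## 3 Initial value problem

### 3.1 Filament with general stretch

For both (1) and (2), the velocity is orthogonal to $\mathbf X_s$ and $\mathbf X_{ss}$. Hence

$$\tfrac12\partial_t\,l_s^2=(\mathbf X_s\cdot\mathbf X_t)_s-\mathbf X_{ss}\cdot\mathbf X_t=0 .$$

This elementary identity accounts for the freezing seen in [2]. In terms of the arclength $l$, equation (2) is $\mathbf X_t=\mathbf X_l\times\mathbf X_{ll}$, whereas (1) is $\mathbf X_t=l_s^3\,\mathbf X_l\times\mathbf X_{ll}$. Thus the stretch influences the motion of the curve only in (1), which we consider from now on.

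We call a filament *admissible* if $\mathbf X_s-\mathbf e_3\in H^\infty=\bigcap_kH^k$ and $\inf l_s>0$. The following fact is proved by standard methods; compare [15] for the periodic case.

**Proposition.** *For admissible initial data, (1) has a unique global solution with $\mathbf X_s-\mathbf e_3\in C(\mathbb R;H^\infty)$.*

*Proof.* Put $f=l_s$ and $\mathbf X_s=f\mathbf t$, so that $f\mathbf t_t=\mathbf t\times(f^2\mathbf t_s)_s$. As in [5, 8], this equation holds if a positively oriented orthonormal frame $(\mathbf t,\operatorname{Re}\mathbf N,\operatorname{Im}\mathbf N)$ satisfies

$$\mathbf N_s=-f^{-2}\psi\,\mathbf t,\qquad \mathbf N_t=-if^{-1}\psi_s\,\mathbf t+i\mathcal V\,\mathbf N .$$

These linear equations for the frame are compatible when

$$\psi_t=if^2(f^{-1}\psi_s)_s+i\mathcal V\psi,\qquad \mathcal V=\frac{|\psi|^2}{2f^3}-\frac12\int_{-\infty}^s(f^{-3})_s|\psi|^2ds .$$

A parallel frame along the initial curve gives $\psi(0)\in H^\infty$.

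The substitution $dy=f^{-1/2}ds$, $\psi=f^{3/4}\chi$ turns the linear operator into $\partial_y^2$ plus a real potential that is bounded with all derivatives. The norm $\|\chi\|_{L^2}$ is conserved. For every $k\ge0$,

$$\|\mathcal V\chi\|_{H^k}\le C_k\big(\|\chi\|_{L^\infty}^2+\|\chi\|_{L^2}^2\big)\|\chi\|_{H^k},$$

and the analogous trilinear bound holds for differences.

The Strichartz iteration in $C_tL^2\cap L^4_tL^\infty$, as for the cubic equation [16], gives a solution for a time depending only on $\|\chi\|_{L^2}$. The solution is therefore global, and Gronwall's inequality propagates every $H^k$ norm. Integrating the frame equations gives $\mathbf t$, with $\mathbf t_t\in C(\mathbb R;H^\infty)$, and then $\mathbf X$.

For uniqueness, let $\mathbf W$ solve (5), and let $\mathbf W^a$ solve it with an added term $\boldsymbol\rho$ on the right. The difference $\mathbf D=\mathbf W-\mathbf W^a$ satisfies

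$$\mathbf D_T=\mathbf D\times(\mathbf W^a_{xx}+\mathbf e_3)+\mathbf W\times\mathbf D_{xx}-\boldsymbol\rho .$$

Pair this with $\mathbf D-\mathbf D_{xx}$. Apart from the term with $\boldsymbol\rho$, only $\langle\mathbf D_x,\mathbf D\times\mathbf W^a_{xxx}\rangle-\langle\mathbf D,\mathbf W^a_x\times\mathbf D_x\rangle$ survives. Thus

$$\frac d{dT}\|\mathbf D\|_{H^1}\le\big(\|\mathbf W^a_x\|_{L^\infty}+\|\mathbf W^a_{xxx}\|_{L^\infty}\big)\|\mathbf D\|_{H^1}+\|\boldsymbol\rho\|_{H^1}.\tag{16}$$

Taking $\boldsymbol\rho=0$ proves uniqueness. ∎

### 3.2 Stretched loop

We first determine the spectrum of (8). Rates in the original time $t$ are four times those below.

**Theorem 1.** *The loop (3) is spectrally stable if and only if $A_*\le A\le1$. More precisely:*

1. *For $A>1$, the spectrum off the imaginary axis is a real pair $\pm\gamma$, with $0<\gamma^2\le\frac{32}{35}(A^2-1)$.*
2. *For $A_*<A<1$, the exceptional eigenvalue is $\zeta=\mu^2$, with $\frac{32}{35}(1-A^2)\le\mu^2<1$.*
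3. *For $0<A<A_*$, the spectrum off the imaginary axis is a quartet $\pm\lambda,\pm\bar\lambda$, with $\operatorname{Re}\lambda\ne0$ and $\operatorname{Im}\lambda\ne0$.*

*Proof.* By Lemma 2 and (12), every real eigenvalue $\zeta\le1$ satisfies

$$\zeta\ge\tfrac{32}{35}(1-A^2).\tag{17}$$

Let $A>1$. By (15), every eigenfunction has $\zeta K(p)=Q_0(p)>0$. So all eigenvalues are real, and the exceptional ones are exactly the negative ones. Lemma 5 gives statement 1.

For $A\le1$, (17) excludes negative eigenvalues. The loop is then spectrally stable if and only if the exceptional eigenvalue is real. It equals $0$ for $A=1$. By Lemmas 3 and 4 it equals $1$ for $A=A_*$, and $K(p_*)<0$.

For $A_*<A<1$, the form $q_A$ is positive definite. The exceptional eigenfunction satisfies $(\zeta-1)K(p)=q_A(m)>0$. Hence $K(p)<0$, and $\zeta$ is real and less than $1$. This gives statement 2.

For $A<A_*$ and every $\zeta\le1$,

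$$Q_\zeta(p_*)=q_A(m_*)+(1-\zeta)K(p_*)<0 .$$

So Lemma 2 excludes all eigenvalues $\zeta\le1$, and Lemma 4 excludes all eigenvalues $\zeta>1$. The exceptional eigenvalue is therefore nonreal, which gives statement 3. ∎

For the nonlinear problem, let $\mathbf X^A$ denote (3) and put

$$d(t)=\inf_\phi\big\|\mathbf X_s(\cdot,t)-R_\phi\mathbf X^A_s(\cdot,0)\big\|_{H^1}.$$

The loop is planar at each time. The next theorem shows that nearby filaments become nonplanar by a fixed amount, so the instability is a change of shape.

**Theorem 2.** *Let $0<A<A_*$ or $A>1$. There are $\varepsilon_0>0$ and admissible solutions $\mathbf X^{(n)}$ of (1) with the same local stretch as the loop, such that $\mathbf X^{(n)}_s(\cdot,0)-\mathbf X^A_s(\cdot,0)\to0$ in every $H^k$ and*

$$d_n(t_n)\ge\inf_{|\mathbf e|=1}\big\|\mathbf e\cdot\mathbf X^{(n)}_s(\cdot,t_n)\big\|_{L^2}\ge\varepsilon_0$$

*at times $0<t_n\le C|\log d_n(0)|$.*

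*Proof.* Let $\lambda$ be an eigenvalue with $\gamma=\operatorname{Re}\lambda>0$, and let $\mathbf V\in H^\infty$ be its eigenvector. By Theorem 1, no spectrum lies to the right of $\gamma$. The components $V_1=zp$ and $V_2=b$ are even, and $b\not\equiv0$. We normalize so that $\operatorname{Re}V_2\not\equiv0$.

For $\operatorname{Re}\nu>\gamma$ and $\mathbf F\in H^\infty$, the equation $(\nu-\mathcal A)\mathbf U=\mathbf F$ has a unique solution in $H^\infty$. Indeed, $c=\mathbf W_0\cdot\mathbf F/(\nu g^2)$ in (7), and $(p,b)$ is then given by the resolvent of (8).

Following [11], put $\mathbf V_{10}=\mathbf V$ and $\mathbf V_{01}=\overline{\mathbf V}$. For $2\le j+k\le N$ solve successively

$$(j\lambda+k\bar\lambda-\mathcal A)\mathbf V_{jk}=-\sum\mathbf V_{j'k'}\times L\mathbf V_{j-j',\,k-k'},$$

where the sum runs over splittings into two nonzero index pairs. Define

$$\mathbf W^a=\mathbf W_0+\sum_{1\le j+k\le N}\delta^{j+k}e^{(j\lambda+k\bar\lambda)T}\mathbf V_{jk},\qquad \eta=\delta e^{\gamma T}.$$

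This function is real. For $\eta\le1$ it solves (5) with an error $\boldsymbol\rho=O(\eta^{N+1})$ in every Sobolev norm.

Integrating $\partial_T|\mathbf W^a|^2=2\mathbf W^a\cdot\boldsymbol\rho$ from $T=-\infty$ gives $|\mathbf W^a(0)|^2-g^2=O(\delta^{N+1})$. So the initial value $\mathbf W(0)=g\,\mathbf W^a(0)/|\mathbf W^a(0)|$ has the stretch of the loop, and it differs from $\mathbf W^a(0)$ by $O(\delta^{N+1})$.

Let $C_0=1+\|\mathbf W_0'\|_{L^\infty}+\|\mathbf W_0'''\|_{L^\infty}$, and fix $N$ with $(N+1)\gamma>C_0$. For $\eta\le\eta_0$, with $\eta_0$ small, the coefficient in (16) is at most $C_0$. Gronwall's inequality gives $\|\mathbf W-\mathbf W^a\|_{H^1}\le C\eta^{N+1}$, with $C$ independent of $\delta$ and $\eta_0$.

Choose $T_n\to\infty$ with $T_n\operatorname{Im}\lambda\in2\pi\mathbb Z$, and take $\delta_n=\eta_0e^{-\gamma T_n}$. Then, in $H^1$,

$$\mathbf W(T_n)=\mathbf W_0+2\eta_0\operatorname{Re}\mathbf V+O(\eta_0^2).$$

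If $\mathbf e\cdot\mathbf e_3\ne0$, the $L^2$ norm of $\mathbf e\cdot\mathbf W$ is infinite. For $\mathbf e=(\cos\alpha,\sin\alpha,0)$,

$$\mathbf e\cdot\mathbf W(T_n)=Av\cos\alpha+2\eta_0\operatorname{Re}(V_1\cos\alpha+V_2\sin\alpha)+O(\eta_0^2).$$

The first term is odd and the second is even. They do not vanish identically for the same $\alpha$. By compactness in $\alpha$, the norm is at least $c_0\eta_0-C\eta_0^2$ with $c_0>0$. Fixing $\eta_0$ small completes the proof. ∎

We call a filament *mirror symmetric* if $X_s$ and $Y_s$ are odd in $s$ and $Z_s$ is even. By uniqueness, (1) preserves this property. In the next theorem the stretch may be perturbed as well.

**Theorem 3.** *For each $A>0$ there are $\delta_0,c_1,C>0$ such that every admissible solution with $d(0)\le\delta_0$ satisfies $d(t)\le Cd(0)$*

1. *for all $t$, if it is mirror symmetric;*
2. *for $|t|\le c_1/d(0)$, without any symmetry, if $A_*<A<1$.*

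*Proof.* Write $\delta=d(0)$, and let $\|\cdot\|$ be the $H^1$ norm. Near the orbit of the loop, put

$$\phi=\arg\int_{\mathbb R}(W_1+iW_2)v\,dx,\qquad \mathbf W=R_\phi(\mathbf W_0+\mathbf U).$$

Then $\langle b,v\rangle=0$ in (7), and $\|\mathbf U(0)\|\le C\delta$. Equation (6) becomes

$$\mathbf U_T=\mathcal A\mathbf U+(\mathbf U\times\mathbf U')'-\phi_T\,(Av\,\mathbf e_2+\mathbf e_3\times\mathbf U).\tag{18}$$

Differentiating $\langle b,v\rangle=0$ gives $\phi_T=O(\|\mathbf U\|)$.

Pairing (18) with $L\mathbf U$ shows that $\langle\mathbf U,L\mathbf U\rangle$ is conserved. An exactly quadratic conserved functional is also the basis of [7].

Since the stretch is frozen, $2g^2c+|\mathbf U|^2$ does not depend on time. So, in $H^1$, $c$ is a time-independent function of size $O(\delta)$ plus a term $O(\|\mathbf U\|^2)$. Inserting (7) into the conserved functional gives

$$\langle p,Mp\rangle+\langle b,Lb\rangle\le C\big(\delta^2+\delta\|\mathbf U\|+\|\mathbf U\|^3\big).\tag{19}$$

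Both $M$ and $L$ have essential spectrum $[1,\infty)$. By (9), $M$ is therefore $H^1$-coercive on odd functions. Likewise $L$ is $H^1$-coercive on odd functions orthogonal to $v$. In the symmetric case $p$ and $b$ are odd, so (19) and continuity in time prove statement 1.

For statement 2, let $p_1$ be a real exceptional eigenfunction and put $b_1=\mu L^{-1}p_1$. Then $Mp_1=\mu b_1$, $Lb_1=\mu p_1$, and

$$\langle p_1,Mp_1\rangle=\langle b_1,Lb_1\rangle<0 .$$

On even functions, $M$ and $L$ are invertible and each has exactly one negative eigenvalue; for $M$ this follows from Lemma 2 and (12). Hence $M$ is coercive on even $p\perp b_1$, and $L$ is coercive on even $b\perp p_1$.

Put $\xi=\langle p,b_1\rangle+i\langle b,p_1\rangle$. While $\|\mathbf U\|$ is small, (19) gives $\|\mathbf U\|\le C(\delta+|\xi|)$. Since $v$ is odd, (18) yields

$$\xi_T=-i\mu\xi+\xi_0+O(\|\mathbf U\|^2).$$

Here the constant $\xi_0=O(\delta)$ comes from the time-independent part of $c$. As $\mu\ne0$, variation of constants gives

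$$\|\mathbf U(T)\|\le C\delta+C\,\Big|\int_0^T\|\mathbf U\|^2dT'\Big| .$$

A continuity argument proves statement 2. ∎

## 4 Conclusion

We have determined the spectral stability of the stretched loop for every stretch factor. The value $A=0.5$ computed in [2] is spectrally stable, but it lies less than $0.07$ above the onset of an oscillatory instability. Every loop with $A>1$ is unstable, however small its stretch. Both instabilities occur in the nonlinear equation with the local stretch unchanged, and both require a perturbation that breaks the mirror symmetry.

We have not settled nonlinear stability for all time under nonsymmetric perturbations when $A_*\le A<1$. In that range the exceptional mode has negative energy, so slow growth through the emission of radiation remains possible.
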